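\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\operatorname{C}_{\mathrm{p}}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\hl}{\operatorname{hl}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\spr}{\operatorname{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\times}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[2]{\{\,#1 : #2\,\}}
\newcommand{\seq}[2]{\langle\,#1 : #2\,\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Squares of function spaces]{Unbounded towers and squares of\\
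hereditarily Lindel\"of function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the effect of squaring on the hereditary Lindel\"of number and on the spread
of a function space $\Cp(X)$. Our main results are as follows.
\begin{enumerate}
\item Solving a problem of Velichko, we construct from an unbounded tower of cardinality
$\aleph_1$ a compact space $K$ such that $\Cp(K)$ is hereditarily Lindel\"of, and its square
has an uncountable discrete subspace. It follows that ZFC does not decide whether squares of
hereditarily Lindel\"of function spaces are hereditarily Lindel\"of.
\item The general form of the problem, and Arhangel'ski\u{\i}'s version for the spread,
have a negative answer in ZFC. For each regular uncountable cardinal $\lambda$, there is
a space $X$ such that both invariants equal $\lambda$ for $\Cp(X)$, and $\lambda^+$ for its square.
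\item This gap is the largest possible. Passing from $\Cp(X)$ to its countable power raises
neither invariant by more than one cardinal.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are Tychonoff. We write $\C(X,Y)$ for the set of continuous maps
from $X$ to $Y$, and $\Cp(X,Y)$ for this set viewed as a subspace of the product $Y^X$.
When $Y=\R$, it is omitted. Thus, $\Cp(X)^2=\Cp(X,\R^2)$ and $\Cp(X)^\omega=\Cp(X,\R^\omega)$.

We consider three infinite cardinal invariants of a space $Z$. The \emph{hereditary Lindel\"of
number} $\hl(Z)$ and the \emph{hereditary density} $\hd(Z)$ are the suprema of the Lindel\"of
numbers and of the densities of the subspaces of $Z$. The \emph{spread} $\spr(Z)$ is the
supremum of the cardinalities of its discrete subspaces. A sequence $\seq{z_\xi}{\xi<\kappa}$
is \emph{right-separated} if each point $z_\xi$ has a neighborhood that contains no $z_\eta$
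with $\eta>\xi$. For an infinite cardinal $\lambda$, we have that $\hl(Z)\le\lambda$ if and only
if $Z$ has no right-separated sequence of length $\lambda^+$~\cite{Juhasz}.
In particular, $\spr(Z)\le\hl(Z)$.

Zenor~\cite{Zenor} and Velichko~\cite{Velichko} established the dualities
$$\hd(\Cp(X)^\omega)=\hl(X^\omega)\quad\text{and}\quad\hl(\Cp(X)^\omega)=\hd(X^\omega).$$
Velichko also proved that the power of the function space is redundant in the first of them:
$\hd(\Cp(X))=\hd(\Cp(X)^\omega)$ for all spaces $X$. Whether it is redundant in the second
is one of the old problems of $\Cp$ theory; see~\cite{ArhProblems, ArhBook, Tkachuk}.

\begin{prob}[Velichko]\label{prb:vel}
Assume that $\Cp(X)$ is hereditarily Lindel\"of. Is its square hereditarily Lindel\"of?
More generally, does the equality $\hl(\Cp(X)^2)=\hl(\Cp(X))$ hold for all spaces $X$?
\end{prob}

\begin{prob}[Arhangel'ski\u{\i}]\label{prb:arh}
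Assume that $\Cp(X)$ has countable spread. Does its square have countable spread?
More generally, does the equality $\spr(\Cp(X)^2)=\spr(\Cp(X))$ hold for all spaces $X$?
\end{prob}

The earlier results known to us are all in the positive direction. Both equalities hold when $X$ is
zero-dimensional, and when $X$ has a G$_\delta$ diagonal. The inequality
$\hd(X^2)\le\hl(\Cp(X))$ holds for all spaces~\cite{ArhBook, Tkachuk}.
Arhangel'ski\u{\i}~\cite{Arh89} proved that the countable cases of both problems have a positive
answer if there are no S-spaces. For recent work on hereditarily Lindel\"of
subspaces of function spaces, see Reznichenko~\cite{Rez26}. We know of no earlier
counterexample to either problem, under any hypothesis. (The analogous question for the plain
Lindel\"of property is a different problem, and it is not treated here.)

Our compact example uses an unbounded tower, the tool with which Miller, Tsaban and Zdomskyy~\cite[Section 2]{MTZ},
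building on~\cite{GM, OT}, construct productively $\gamma$~spaces without the Continuum
Hypothesis. They replace an enumeration of all relevant covers by three features of an unbounded
tower of cardinality $\aleph_1$. Its initial segments are countable. Every uncountable part of it
has members with arbitrarily long gaps. And the gaps of a member are inherited, with finitely many
exceptions, by each later member. We use the same features to control all
continuous real-valued functions on a compact space. The gaps are turned into compact
neighborhoods by a device of Todor\v{c}evi\'c~\cite[Chapter 2]{TodBook}, who used it to obtain
from $\fb=\aleph_1$ a version of the Kunen line~\cite{JKR}.

Spaces of the Kunen line type are zero-dimensional, and thus cannot solve the problems.
The new ingredient is to replace each point by a circle, and to attach the earlier circles to the
later ones by maps that are not surjective. By the Intermediate Value Theorem, one real-valued
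function cannot tell all of these maps from the identity. Two functions can.
A connectedness argument of a related kind was used by Krupski and
Marciszewski~\cite{KM} to show that $\Cp(X)$ need not be homeomorphic to its square for
metrizable $X$.

Section~\ref{sec:fold} isolates the properties that our examples share.
The compact example is constructed in Section~\ref{sec:tower}. In Section~\ref{sec:zfc},
a coloring theorem of Shelah takes over the role of the tower, and provides examples in ZFC.
Section~\ref{sec:bound} shows that these examples are optimal. Consequences and open
problems are collected in Section~\ref{sec:apps}.

\section{Folded spaces}\label{sec:fold}

Let $S\sub\R^2$ be the unit circle, and $w_1,w_2,w_3\in S$ be the cube roots of unity.
The open arcs
$$B_i=\set{s\in S}{|s-w_i|<1/2}\qquad(i=1,2,3)$$
are pairwise disjoint. A \emph{fold} is a continuous map from $S$ into one of the three closed
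arcs $S\sm B_i$. A composition of folds is a fold. For the remainder of the paper, fix a countable
set $M$ of folds that is closed under composition and contains, for each $i$, a uniformly dense
subset of $\C(S,S\sm B_i)$.

\begin{lem}\label{lem:ivt}
Let $\varphi\in\C(S)$, let $E\sub S$ be finite, and let $\eps>0$. There is a fold $h\in M$ such that
$|\varphi(h(s))-\varphi(s)|<\eps$ for all $s\in E$.
\end{lem}
\begin{proof}
Pick a point where $\varphi$ attains its minimum, and a point where it attains its maximum.
Some arc $B_i$ contains neither of them. As $S\sm B_i$ is connected, we have that
$\varphi(S\sm B_i)=\varphi(S)$. Thus, there is a map $h_0\colon E\to S\sm B_i$ with
$\varphi(h_0(s))=\varphi(s)$ for all $s\in E$. Since $S\sm B_i$ is a closed arc, Tietze's Theorem
extends $h_0$ to an element of $\C(S,S\sm B_i)$. Every $h\in M$ that is close enough to this
extension is as required.
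\end{proof}

For a finite set $a$ of ordinals, let $a(1)<a(2)<\dotsb$ be its elements. We write $a<b$
if every element of $a$ is smaller than every element of $b$. A sequence $\seq{a_\xi}{\xi<\kappa}$
of finite sets is \emph{increasing} if $a_\xi<a_\eta$ whenever $\xi<\eta$.

\begin{defn}\label{def:folded}
Let $\kappa$ be a regular uncountable cardinal. A \emph{folded space of height $\kappa$} is a space
$X$ whose underlying set is $\kappa\x S$, possibly with one additional point $\infty$, such that:
\begin{enumerate}
\item[(F1)] For each $\alpha<\kappa$, the map $s\mapsto(\alpha,s)$ from $S$ to $X$ is continuous.
\item[(F2)] There are maps $F_\beta\in\C(X,\R^2)$, for $\beta<\kappa$, such that the map
$s\mapsto F_\beta(\alpha,s)$ is the identity if $\alpha=\beta$, and is a fold or the zero map
if $\alpha\neq\beta$.
\item[(F3)] Let $m\ge1$, let $\seq{a_\xi}{\xi<\kappa}$ be an increasing sequence of $m$-element
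subsets of $\kappa$, and let $\seq{u_\xi}{\xi<\kappa}$ be a sequence in $\C(X)$. For all
$h_1,\dots,h_m\in M$ and $\eps>0$, there are $\xi<\eta<\kappa$ such that
$$\bigl|u_\eta(a_\xi(l),s)-u_\eta(a_\eta(l),h_l(s))\bigr|<\eps$$
for all $l\le m$ and all $s\in S$.
\end{enumerate}
\end{defn}

To \emph{thin out} a sequence of length $\kappa$ is to pass to a subsequence of the same length,
and reindex it. When $\kappa$ is regular, any datum with fewer than $\kappa$ possible values
can be made constant by thinning out.

\begin{prop}\label{prp:folded}
Let $X$ be a folded space of height $\kappa$.
\begin{enumerate}
\item The spaces $\Cp(X)^2$ and $X^3$ have discrete subspaces of cardinality $\kappa$.
\item The space $\Cp(X)$ has no right-separated sequence of length $\kappa$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By (F2), the condition
$$|F_\beta(\alpha,w_i)-w_i|<1/2\quad\text{for }i=1,2,3$$
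holds if and only if $\alpha=\beta$. Fixing $\alpha$, we obtain a neighborhood of $F_\alpha$
in $\Cp(X,\R^2)$ that contains no other map $F_\beta$. Fixing $\beta$, we obtain a neighborhood
of the triple $((\beta,w_1),(\beta,w_2),(\beta,w_3))$ in $X^3$ that contains no other triple of
this form.

(2) Assume that $\seq{u_\xi}{\xi<\kappa}$ is right-separated in $\Cp(X)$. After thinning out, there
are a number $\eps>0$ and finite sets $E_\xi\sub X$ such that
\begin{equation}\label{eq:sep}
\max_{z\in E_\xi}|u_\eta(z)-u_\xi(z)|\ge3\eps\quad\text{for all }\xi<\eta.
\end{equation}
By the $\Delta$-System Lemma, we may assume that the set of ordinals $\alpha$ such that $E_\xi$ meets
the circle $\{\alpha\}\x S$ has the form $r\cup a_\xi$, where $r$ is fixed, $|a_\xi|=m$ for all $\xi$,
and the sequence $\seq{a_\xi}{\xi<\kappa}$ is increasing.
For $l\le m$, define $\varphi_{\xi,l}\in\C(S)$ by $\varphi_{\xi,l}(s)=u_\xi(a_\xi(l),s)$.
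The Banach space $\C(S)$ is separable, and the set $M$ is countable. Using (F1) and
Lemma~\ref{lem:ivt}, thin out so that the following assertions hold for all $\xi$, $\eta$ and $l$:
\begin{enumerate}
\item[(a)] $|u_\eta-u_\xi|<\eps$ on $r\x S$, and at the point $\infty$ if it is present.
\item[(b)] $|\varphi_{\eta,l}-\varphi_{\xi,l}|<\eps$ on $S$.
\item[(c)] $|\varphi_{\xi,l}(h_l(s))-\varphi_{\xi,l}(s)|<\eps$ whenever $(a_\xi(l),s)\in E_\xi$,
where the fold $h_l\in M$ does not depend on $\xi$.
\end{enumerate}
If $m=0$, then (a) contradicts~\eqref{eq:sep}. Otherwise, take $\xi<\eta$ as in (F3).
Let $z=(a_\xi(l),s)\in E_\xi$. By (F3), (b) and (c), in this order, consecutive terms in the list
$$u_\eta(z),\quad\varphi_{\eta,l}(h_l(s)),\quad\varphi_{\xi,l}(h_l(s)),\quad\varphi_{\xi,l}(s)=u_\xi(z)$$
differ by less than $\eps$. Thus, $|u_\eta(z)-u_\xi(z)|<3\eps$. By (a), this is also true for the
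remaining points $z\in E_\xi$, contradicting~\eqref{eq:sep}.
\end{proof}

\section{A compact counterexample from an unbounded tower}\label{sec:tower}

We identify a natural number $k$ with the set $\{0,\dots,k-1\}$, and give $P(\N)$ the
topology of the Cantor cube. For an infinite set $x\sub\N$, let $x(0)<x(1)<\dotsb$ be its elements.
A family of infinite sets is \emph{bounded} if one function eventually dominates all of their
enumerations. An \emph{unbounded tower of cardinality $\aleph_1$} is an unbounded family
$\set{x_\alpha}{\alpha<\omega_1}$ of distinct infinite subsets of $\N$, such that
$x_\beta\sm x_\alpha$ is finite whenever $\alpha<\beta$. Such towers exist if and only if
$\fb=\aleph_1$ (see~\cite[Section 2]{MTZ}). Indeed, given an unbounded family
$\set{f_\alpha}{\alpha<\omega_1}\sub\N^\N$, let $x_\alpha$ be a new infinite set, almost contained in
all earlier ones, whose enumeration dominates $f_\alpha$.

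\begin{thm}\label{thm:tower}
Assume that $\fb=\aleph_1$. There is a compact space $K$ such that $\Cp(K)$ is hereditarily
Lindel\"of, and $\Cp(K)^2$ has an uncountable discrete subspace.
\end{thm}

By Proposition~\ref{prp:folded}, it suffices to construct a compact folded space of height
$\omega_1$. Fix an unbounded tower $\set{x_\alpha}{\alpha<\omega_1}$. The following lemma is the
form in which we use the gaps of the tower.

\begin{lem}\label{lem:gaps}
Let $\cB$ be an uncountable family of pairwise disjoint $m$-element subsets of $\omega_1$. There are
sets $b_0,b_1,\ldots\in\cB$ and finite sets $t_1,\dots,t_m\sub\N$ such that, for each $l\le m$, the
sequence $\seq{x_{b_i(l)}}{i\in\N}$ converges to $t_l$ in $P(\N)$.
\end{lem}
\begin{proof}
Shrinking $\cB$, we may assume that there is $k$ such that $x_{b(l)}\sm k\sub x_{b(1)}$ for all
$b\in\cB$ and all $l\le m$. Let $Y=\set{x_{b(1)}}{b\in\cB}$. Each set $x_\alpha$ almost contains
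some $y\in Y$, and then $x_\alpha(n)\le y(2n)$ for all large $n$. Hence, $Y$ is unbounded.
Compact families of infinite sets are bounded, and thus the closure of $Y$ in $P(\N)$
contains a finite set $t_1$. Choose $b_i\in\cB$ such that the sets $x_{b_i(1)}$ converge to $t_1$,
and pass to a subsequence along which all $m$ sequences converge. Their limits are subsets
of $t_1\cup k$.
\end{proof}

Fix injections $e_\beta\colon\beta\to\N$, for $\beta<\omega_1$, any two of which agree at all but finitely
many points of their common domain. They are provided by the standard construction of an Aronszajn
tree~\cite[Section II.5]{Kunen}. For each $\delta<\omega_1$, the set
$\set{e_\beta\restriction\delta}{\delta\le\beta<\omega_1}$ is countable.
For distinct ordinals $\alpha,\beta<\omega_1$, let $\Delta(\alpha,\beta)$ be the least element of the symmetric
difference of $x_\alpha$ and $x_\beta$. Following~\cite[Chapter 2]{TodBook}, let
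$$H(\beta)=\set{\alpha<\beta}{e_\beta(\alpha)\le\min(x_\beta\sm\Delta(\alpha,\beta))}.$$
Since $e_\beta$ is injective,
\begin{equation}\label{eq:fin}
\text{the set }\set{\alpha\in H(\beta)}{\Delta(\alpha,\beta)<k}\text{ is finite, for each }k.
\end{equation}

Next, we assign a fold to each pair $\alpha<\beta$, by means of Todor\v{c}evi\'c's square-bracket
operation~\cite{Tod87}. Let
$$\tau(\alpha,\beta)=\min\bigl(\set{\zeta}{\alpha\le\zeta<\beta\text{ and }e_\beta(\zeta)\le\Delta(\alpha,\beta)}
\cup\{\beta\}\bigr).$$
There are only countably many locally constant maps from $P(\N)$ to $M$. List them as
$\seq{\theta_\delta}{\delta<\omega_1}$, with each map appearing stationarily often, and define
$$c(\alpha,\beta)=\theta_{\tau(\alpha,\beta)}(x_\beta)\in M.$$

\begin{lem}\label{lem:catch}
Let $\cA$ be an uncountable family of pairwise disjoint $m$-element subsets of $\omega_1$, and let
$h_1,\dots,h_m\in M$. There are sets $a<b$ in $\cA$ such that
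$$a(l)\in H(b(l))\quad\text{and}\quad c(a(l),b(l))=h_l$$
for all $l\le m$.
\end{lem}
\begin{proof}
Shrinking $\cA$, we may assume that, for some $k_0$, the $m$ sets $x_{a(l)}\cap k_0$ are distinct and
do not depend on $a\in\cA$. Then there is a locally constant map $\theta\colon P(\N)\to M$ with
$\theta(x_{a(l)})=h_l$ for all $a\in\cA$ and all $l$. For $a\in\cA$ and $k\in\N$, let
$$\cA(a,k)=\set{a'\in\cA}{x_{a'(l)}\cap k=x_{a(l)}\cap k\text{ for all }l\le m}.$$
There are countably many families of this form. After removing from $\cA$ the union of those that
are countable, all of them are uncountable. Consider the limit ordinals $\delta<\omega_1$ such that,
for each $\gamma<\delta$, every family $\cA(a,k)$ has a member contained in the interval $(\gamma,\delta)$.
They form a closed unbounded set. Fix such an ordinal $\delta$ with $\theta_\delta=\theta$.

Choose an uncountable family $\cB\sub\cA$ such that all elements of its members are greater than
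$\delta$, and such that the functions
$$e^l:=e_{b(l)}\restriction(\delta+1)\qquad(l\le m)$$
do not depend on $b\in\cB$. Let the sets $b_i\in\cB$ and $t_l$ be as in Lemma~\ref{lem:gaps}.
Make the following choices, in turn.
\begin{enumerate}
\item Take $k_1$ with $t_l\sub k_1$ and $e^l(\delta)<k_1$ for all $l$.
\item Take a term $b^*$ of the sequence $\seq{b_i}{i\in\N}$ with $x_{b^*(l)}\cap k_1=t_l$ for all $l$.
Let $n_l=\min(x_{b^*(l)}\sm k_1)$, and take $k_2$ greater than all numbers $n_l$.
\item Take $\gamma<\delta$ above the finitely many ordinals $\zeta<\delta$ such that $e^l(\zeta)\le n_l$
for some $l$.
\item Take $a\in\cA(b^*,k_2)$ contained in the interval $(\gamma,\delta)$.
\item Take $k_3>k_2$ greater than all numbers $e^l(a(l))$, and a term $b$ of the sequence
$\seq{b_i}{i\in\N}$ with $x_{b(l)}\cap k_3=t_l$ for all $l$.
\end{enumerate}
Then $a<b$. Fix $l$. We have that $x_{a(l)}\cap(n_l+1)=t_l\cup\{n_l\}$ and
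$x_{b(l)}\cap(n_l+1)=t_l$. Thus, $\Delta(a(l),b(l))=n_l$. By (5),
$$e_{b(l)}(a(l))=e^l(a(l))<k_3\le\min(x_{b(l)}\sm n_l),$$
and therefore $a(l)\in H(b(l))$. By (3) and (4), we have that $e^l(\zeta)>n_l$ whenever
$a(l)\le\zeta<\delta$. On the other hand, $e^l(\delta)<k_1\le n_l$. It follows that
$\tau(a(l),b(l))=\delta$, and hence $c(a(l),b(l))=\theta(x_{b(l)})=h_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
For $\alpha<\omega_1$ and $k\in\N$, define the \emph{cylinder}
$$[\alpha;k]=\set{\zeta<\omega_1}{x_\zeta\cap k=x_\alpha\cap k}.$$
If $k>\Delta(\alpha,\beta)$, then $\beta\notin[\alpha;k]$, and $\Delta(\zeta,\beta)=\Delta(\alpha,\beta)$
for all $\zeta\in[\alpha;k]$. By this and~\eqref{eq:fin}, there are for each $\beta$ numbers
$k(\gamma,\beta)>\Delta(\gamma,\beta)$, for $\gamma\in H(\beta)$, such that the cylinders
$[\gamma;k(\gamma,\beta)]$ are pairwise disjoint.

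By recursion on $\beta$, define a set $W_\beta\sub\beta+1$, and maps $g_{\zeta,\beta}\colon S\to S$
for $\zeta\in W_\beta$. Writing $W_\gamma[k]$ for $W_\gamma\cap[\gamma;k]$, let
$$W_\beta=\{\beta\}\cup\bigcup_{\gamma\in H(\beta)}W_\gamma[k(\gamma,\beta)].$$
This is a disjoint union. Let $g_{\beta,\beta}$ be the identity map, and let
$$g_{\zeta,\beta}=c(\gamma,\beta)\circ g_{\zeta,\gamma}\quad\text{for }\gamma\in H(\beta)\text{ and }
\zeta\in W_\gamma[k(\gamma,\beta)].$$
By induction, $g_{\zeta,\beta}\in M$ for all $\zeta\in W_\beta\sm\{\beta\}$. Also,
\begin{equation}\label{eq:label}
\gamma\in W_\beta\text{ and }g_{\gamma,\beta}=c(\gamma,\beta),\quad\text{for all }\gamma\in H(\beta).
\end{equation}

\begin{lem}\label{lem:coh}
Let $\alpha,\beta<\omega_1$. For all large enough $k$, one of the following assertions holds:
\begin{enumerate}
\item $W_\alpha[k]\cap W_\beta=\emptyset$;
\item $W_\alpha[k]\sub W_\beta$, and $g_{\zeta,\beta}=g_{\alpha,\beta}\circ g_{\zeta,\alpha}$ for all
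$\zeta\in W_\alpha[k]$.
\end{enumerate}
\end{lem}
\begin{proof}
Use induction on $\beta$. If $\alpha=\beta$, then (2) holds. Assume that $\alpha\neq\beta$.
Let $k$ be greater than $\Delta(\alpha,\beta)$, and greater than the finitely many numbers
$k(\gamma,\beta)$ with $\gamma\in H(\beta)$ and $\Delta(\gamma,\beta)=\Delta(\alpha,\beta)$.
The cylinder $[\alpha;k]$ does not contain $\beta$. It is either disjoint from all cylinders
$[\gamma;k(\gamma,\beta)]$ with $\gamma\in H(\beta)$, or contained in one of them. In the former case,
(1) holds. In the latter case, $W_\alpha[k]\cap W_\beta=W_\alpha[k]\cap W_\gamma$, and
$g_{\zeta,\beta}=c(\gamma,\beta)\circ g_{\zeta,\gamma}$ for all $\zeta$ in this set. Apply the inductive
hypothesis to $\alpha$ and $\gamma$.
\end{proof}

Let $L=\omega_1\x S$, $U_\alpha=W_\alpha\x S$ and $U_\alpha[k]=W_\alpha[k]\x S$. Define
$r_\alpha\colon U_\alpha\to S$ by $r_\alpha(\zeta,t)=g_{\zeta,\alpha}(t)$. The basic neighborhoods of a
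point $(\alpha,s)\in L$ are the sets
$$N(\alpha,k,O)=U_\alpha[k]\cap r_\alpha^{-1}(O),$$
where $k\in\N$ and $O$ is an open neighborhood of $s$ in $S$. If $(\zeta,t)\in N(\alpha,k,O)$, then
$\zeta\in W_\alpha$, and Lemma~\ref{lem:coh} shows that
$$(\zeta,t)\in N(\zeta,k',g_{\zeta,\alpha}^{-1}(O))\sub N(\alpha,k,O)$$
for all large $k'$. Thus, we have defined a topology on $L$, in which the basic neighborhoods are open.
The maps $r_\alpha$, the maps $s\mapsto(\alpha,s)$, and the map $(\zeta,t)\mapsto x_\zeta$ are
continuous. It follows that $L$ is Hausdorff, and that each set $U_\alpha[k]$ is closed in $U_\alpha$.

\begin{lem}\label{lem:cpt}
The sets $U_\beta$ are compact.
\end{lem}
\begin{proof}
Use induction on $\beta$. Consider an open cover of $U_\beta$. Since $S$ is compact, there are
finitely many sets $N(\beta,k_j,O_j)$, each contained in a member of the cover, such that the sets
$O_j$ cover $S$. They cover $U_\beta[k]$, where $k=\max_jk_j$. The rest of $U_\beta$ is contained in
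the union of the sets $U_\gamma[k(\gamma,\beta)]\sub U_\beta$ with $\gamma\in H(\beta)$ and
$\Delta(\gamma,\beta)<k$. By~\eqref{eq:fin} and the inductive hypothesis, this is a finite union of
compact sets.
\end{proof}

Thus, $L$ is locally compact. Let $K=L\cup\{\infty\}$ be its one-point compactification.
We have already observed (F1). Let $F_\beta$ be equal to $r_\beta$ on the compact open set $U_\beta$,
and to $0$ elsewhere. These maps witness (F2).

It remains to prove (F3). Let $a_\xi$, $u_\xi$, $h_l$ and $\eps$ be given. For $\alpha\in a_\xi$, the function
$$z\mapsto u_\xi(z)-u_\xi(\alpha,r_\alpha(z))$$
is continuous on $U_\alpha$. It vanishes on the circle $\{\alpha\}\x S$, which is the intersection of the
decreasing sequence of compact sets $U_\alpha[k]$. Hence, its absolute value is smaller than $\eps$ on some
set $U_\alpha[k]$. Thin out so that one number $k$ serves all $\xi$ and all $\alpha\in a_\xi$, and so that the
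sets $x_{a_\xi(l)}\cap k$ do not depend on $\xi$. By Lemma~\ref{lem:catch} and~\eqref{eq:label},
there are $\xi<\eta$ such that, for all $l\le m$ and $s\in S$,
$$(a_\xi(l),s)\in U_{a_\eta(l)}[k]\quad\text{and}\quad r_{a_\eta(l)}(a_\xi(l),s)=h_l(s).$$
By the choice of $k$, we have that $|u_\eta(a_\xi(l),s)-u_\eta(a_\eta(l),h_l(s))|<\eps$.
Thus, $K$ is a folded space of height $\omega_1$.
\end{proof}

\section{Counterexamples in ZFC}\label{sec:zfc}

The definition of the sets $H(\beta)$ depends on the countability of the initial segments of the tower.
At larger cardinals, we give up compactness and use the following ZFC theorem instead.
The case $\lambda=\aleph_1$, which suffices for a counterexample, is due to Shelah~\cite{Shelah97}.
The general case goes back to Shelah's work as well, and is contained in Rinot's main
theorem in~\cite{Rinot}.

\begin{thm}[Shelah]\label{thm:shelah}
Let $\lambda$ be a regular uncountable cardinal. There is a coloring $\chi\colon[\lambda^+]^2\to\lambda$
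with the following property. For each family of $\lambda^+$ pairwise disjoint finite subsets of $\lambda^+$,
and each color $\gamma<\lambda$, there are sets $a<b$ in the family such that $\chi(\alpha,\beta)=\gamma$
for all $\alpha\in a$ and $\beta\in b$.
\end{thm}

\begin{thm}\label{thm:zfc}
For each regular uncountable cardinal $\lambda$, there is a space $X$ with
$\hl(\Cp(X))\le\lambda<\spr(\Cp(X)^2)$.
\end{thm}
\begin{proof}
Let $\kappa=\lambda^+$. By Proposition~\ref{prp:folded}, it suffices to construct a folded space of height
$\kappa$. Let $M_0$ consist of the elements of $M$ and the zero map from $S$ to $\R^2$.
The passage from constant patterns to arbitrary ones in the next lemma is a standard argument of
Shelah~\cite[Chapter III]{ShelahBook}.

\begin{lem}\label{lem:pattern}
There is a map $d\colon[\kappa]^2\to M_0$ with the following property. For each increasing sequence
$\seq{b_\xi}{\xi<\kappa}$ of $n$-element subsets of $\kappa$, and each matrix $(g_{ij})_{i,j\le n}$ over $M_0$,
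there are $\xi<\eta$ such that $d(b_\xi(i),b_\eta(j))=g_{ij}$ for all $i,j\le n$.
\end{lem}
\begin{proof}
Fix distinct sets $A_\alpha\sub\lambda$, for $\alpha<\kappa$. Let $\seq{(v_\gamma,f_\gamma)}{\gamma<\lambda}$
list all pairs $(v,f)$ where $v\sub\lambda$ is finite and $f\colon P(v)\x P(v)\to M_0$.
For $\alpha<\beta$, let
$$d(\alpha,\beta)=f_\gamma(A_\alpha\cap v_\gamma,A_\beta\cap v_\gamma),\quad\text{where }\gamma=\chi(\alpha,\beta).$$
Given the sequence and the matrix, thin out so that, for some finite set $v\sub\lambda$, the $n$ sets
$y_i:=A_{b_\xi(i)}\cap v$ are distinct and do not depend on $\xi$. Apply Theorem~\ref{thm:shelah} to a color
$\gamma$ with $v_\gamma=v$ and $f_\gamma(y_i,y_j)=g_{ij}$ for all $i,j$.
\end{proof}

Let $X=\kappa\x S$. For $\beta<\kappa$, define $F_\beta\colon X\to\R^2$ by
$$F_\beta(\alpha,s)=\begin{cases}
d(\alpha,\beta)(s) & \text{if }\alpha<\beta,\\
s & \text{if }\alpha=\beta,\\
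0 & \text{if }\alpha>\beta.
\end{cases}$$
These maps separate the points of $X$. With the weakest topology making them continuous,
$X$ is a Tychonoff space satisfying (F1) and (F2).

\begin{lem}\label{lem:support}
Let $u\in\C(X)$, $\alpha<\kappa$ and $\eps>0$. There is a finite set $p\sub\kappa$ such that, for all
$z\in X$ and $s\in S$, if $F_\beta(z)=F_\beta(\alpha,s)$ for all $\beta\in p$, then $|u(z)-u(\alpha,s)|<\eps$.
\end{lem}
\begin{proof}
Cover the compact set $\{\alpha\}\x S$ by finitely many basic open sets, on each of which $u$ oscillates
by less than $\eps$. Each of them is defined by conditions on finitely many maps $F_\beta$. Let $p$ consist of
all indices $\beta$ involved. If $z$ and $s$ are as in the statement, then $z$ belongs to every one of these
open sets that contains $(\alpha,s)$.
\end{proof}

To prove (F3), let $a_\xi$, $u_\xi$, $h_l$ and $\eps$ be given. For each $\xi$, choose a finite set
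$p_\xi\supseteq a_\xi$ that satisfies Lemma~\ref{lem:support} for $u_\xi$, $\eps$ and all $\alpha\in a_\xi$.
By the $\Delta$-System Lemma, and since the sets $a_\xi$ are pairwise disjoint, we may thin out so that:
\begin{enumerate}
\item $p_\xi=r\cup b_\xi$, where $r<b_\xi$, $|b_\xi|=n$, and the sequence $\seq{b_\xi}{\xi<\kappa}$ is increasing;
\item $a_\xi(l)=b_\xi(i_l)$, where the indices $i_1<\dots<i_m$ do not depend on $\xi$.
\end{enumerate}
For $l\le m$ and $j\le n$, consider the map
$$s\mapsto F_{b_\xi(j)}(a_\xi(l),h_l(s)).$$
It is the zero map, the fold $h_l$, or the composition of $h_l$ with an element of $M$. In each case,
it belongs to the countable set $M_0$. Thin out so that it does not depend on $\xi$, and call it $g_{i_lj}$.
Complete these entries to an $n\x n$ matrix over $M_0$, and take $\xi<\eta$ as in Lemma~\ref{lem:pattern}.
Then, for all $l\le m$ and $s\in S$, the equality
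$$F_\beta(a_\xi(l),s)=F_\beta(a_\eta(l),h_l(s))$$
holds for all $\beta\in b_\eta$. It also holds for $\beta\in r$, where both sides are $0$. By the choice of $p_\eta$,
we have that $|u_\eta(a_\xi(l),s)-u_\eta(a_\eta(l),h_l(s))|<\eps$.
\end{proof}

\section{Powers add at most one cardinal}\label{sec:bound}

In a folded space, no fixed finite system of disjoint open sets separates the three marked points on
$\kappa$ many circles. The next proof shows that this obstruction disappears one cardinal higher.
Its last paragraph is the usual argument for spaces with a G$_\delta$ diagonal.
We need the Free Set Theorem~\cite{Hajnal}, in the following form: If $\lambda$ is infinite and
$|N(\beta)|\le\lambda$ for all $\beta<\lambda^{++}$, then there is a set $I\sub\lambda^{++}$ of cardinality
$\lambda^{++}$ such that $\alpha\notin N(\beta)$ for all distinct $\alpha,\beta\in I$.

\begin{thm}\label{thm:bound}
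For every space $X$,
$$\hl(\Cp(X)^\omega)\le\hl(\Cp(X))^+\quad\text{and}\quad\spr(\Cp(X)^\omega)\le\spr(\Cp(X))^+.$$
\end{thm}
\begin{proof}
Let $\lambda=\hl(\Cp(X))$, and assume that $\seq{G_\alpha}{\alpha<\lambda^{++}}$ is right-separated in
$\Cp(X,\R^\omega)$. The space $\R^\omega$ has a countable base. Thus, after thinning out, there are open sets
$V_1,\dots,V_n\sub\R^\omega$ and, for each $\alpha$, distinct points $z^1_\alpha,\dots,z^n_\alpha\in X$ such that
$G_\alpha(z^i_\alpha)\in V_i$ for all $i$, and
\begin{equation}\label{eq:right}
\text{whenever }\alpha<\beta,\text{ there is }i\le n\text{ with }G_\beta(z^i_\alpha)\notin V_i.
\end{equation}

Let $O_\alpha$ be the set of functions in $\Cp(X)$ that are injective on $\{z^1_\alpha,\dots,z^n_\alpha\}$.
It is open and nonempty. Pick $f_\alpha\in O_\alpha$, and let $N(\beta)=\set{\alpha}{f_\beta\in O_\alpha}$.
If all sets $N(\beta)$ had cardinality at most $\lambda$, then the Free Set Theorem would provide a discrete
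subspace $\set{f_\alpha}{\alpha\in I}$ of $\Cp(X)$ of cardinality $\lambda^{++}$. This is impossible.
Hence, some function $f$ belongs to $O_\alpha$ for at least $\lambda^+$ ordinals $\alpha$. It follows that there are
a set $A\sub\lambda^{++}$ of order type $\lambda^+$, and pairwise disjoint open intervals $R_1,\dots,R_n$ with rational
endpoints, such that $f(z^i_\alpha)\in R_i$ for all $\alpha\in A$ and $i\le n$.

For $\beta\in A$, choose $u_\beta\in\C(X)$ that is equal to $1$ at the points $z^1_\beta,\dots,z^n_\beta$, and vanishes
outside the open set
$$\bigcup_{j\le n}\bigl(f^{-1}(R_j)\cap G_\beta^{-1}(V_j)\bigr).$$
Let $\alpha<\beta$ be in $A$, and $i$ be as in~\eqref{eq:right}. The point $z^i_\alpha$ is not in
$G_\beta^{-1}(V_i)$, and it is not in $f^{-1}(R_j)$ for $j\neq i$. Thus, $u_\beta(z^i_\alpha)=0$. Therefore, the
neighborhood $\set{u}{u(z^i_\alpha)>0\text{ for all }i\le n}$ of $u_\alpha$ contains no $u_\beta$ with $\beta>\alpha$.
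We have found a right-separated sequence of length $\lambda^+$ in $\Cp(X)$, a contradiction.

For the spread, let $\lambda=\spr(\Cp(X))$, and begin with a discrete family of maps $G_\alpha$.
Then~\eqref{eq:right} holds for all $\alpha\neq\beta$, and the same proof shows that $\set{u_\alpha}{\alpha\in A}$ is a
discrete subspace of cardinality $\lambda^+$.
\end{proof}

\section{Applications}\label{sec:apps}

We first record the solution of the general parts of Problems~\ref{prb:vel} and~\ref{prb:arh}, with exact values.

\begin{cor}\label{cor:exact}
For each regular uncountable cardinal $\lambda$, there is a space $X$ such that
$$\spr(\Cp(X))=\hl(\Cp(X))=\lambda\quad\text{and}\quad\spr(\Cp(X)^2)=\hl(\Cp(X)^2)=\lambda^+.$$
\end{cor}
\begin{proof}
Let $X$ be as in Theorem~\ref{thm:zfc}. By Theorem~\ref{thm:bound},
$$\lambda^+\le\spr(\Cp(X)^2)\le\spr(\Cp(X))^+\le\hl(\Cp(X))^+\le\lambda^+,$$
and $\spr(\Cp(X)^2)\le\hl(\Cp(X)^2)\le\hl(\Cp(X))^+=\lambda^+$.
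\end{proof}

For the countable parts, a ZFC counterexample is ruled out by the following theorem. An \emph{S-space} is a
hereditarily separable space that is not Lindel\"of.

\begin{thm}[Arhangel'ski\u{\i}~\cite{Arh89}; see also~\cite{Tkachuk}]\label{thm:sa}
Assume that there are no S-spaces. If $\Cp(X)$ has countable spread, then $\Cp(X)^\omega$ is hereditarily Lindel\"of.
\end{thm}

\begin{cor}\label{cor:indep}
Each of the following assertions is independent of ZFC, both for arbitrary spaces $X$ and for compact ones:
\begin{enumerate}
\item If $\Cp(X)$ is hereditarily Lindel\"of, then so is $\Cp(X)^2$.
\item If $\Cp(X)$ has countable spread, then so does $\Cp(X)^2$.
\end{enumerate}
\end{cor}
\begin{proof}
Todor\v{c}evi\'c~\cite{Tod83} proved that, consistently, there are no S-spaces. In this case both assertions hold,
by Theorem~\ref{thm:sa}. If $\fb=\aleph_1$, for example under the Continuum Hypothesis, then both fail for the compact
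space of Theorem~\ref{thm:tower}.
\end{proof}

The compact example also shows that the exponent in the inequality $\hd(X^2)\le\hl(\Cp(X))$ cannot be raised,
and that perfect normality of function spaces need not survive squaring.

\begin{cor}
Assume that $\fb=\aleph_1$. There is a compact space $K$ such that:
\begin{enumerate}
\item $\Cp(K)$ is hereditarily Lindel\"of and $K^2$ is hereditarily separable, but $K^3$ has uncountable spread.
\item $\Cp(K)$ is perfectly normal, but $\Cp(K)^2$ is not.
\end{enumerate}
\end{cor}
\begin{proof}
Let $K$ be the folded space constructed in Section~\ref{sec:tower}.

(1) Apply the above inequality and Proposition~\ref{prp:folded}.

(2) Hereditarily Lindel\"of spaces are perfectly normal. Assume that the square $\Cp(K)^2=\Cp(K\sqcup K)$ is perfectly
normal. Then each of its discrete subspaces is a countable union of closed discrete sets, and thus it has an
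uncountable closed discrete subset. By a theorem of Reznichenko~\cite{Rez90}, every normal space of the form $\Cp(Y)$ is
collectionwise normal. We obtain uncountably many pairwise disjoint nonempty open sets in $\Cp(K\sqcup K)$.
This is impossible, since this space is dense in a power of $\R$.
\end{proof}

Reznichenko proved that, under $\mathrm{MA}(\aleph_1)$, a separable compact space $K$ with Lindel\"of $\Cp(K)$ is
metrizable (see~\cite[Section IV.8]{ArhBook} and~\cite{Rez26}). Thus, this axiom excludes compact counterexamples to the
countable part of Problem~\ref{prb:vel}. We do not know whether it excludes all counterexamples.

\begin{prob}
Assume $\mathrm{MA}(\aleph_1)$. If $\Cp(X)$ is hereditarily Lindel\"of, must its square be hereditarily Lindel\"of?
\end{prob}

Our ZFC examples leave two further questions.

\begin{prob}
Does Corollary~\ref{cor:exact} hold, in ZFC, for all singular cardinals $\lambda$?
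Is there, in ZFC, a \emph{compact} space $K$ with $\hl(\Cp(K))<\hl(\Cp(K)^2)$?
\end{prob}

\end{document}
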